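\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbf CP^1}
\newcommand{\CP}{\mathbf CP^2}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}

\begin{document}
\title{The smallest hyperelliptic Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal number of singular fibers in a genus-$g$ hyperelliptic Lefschetz fibration over the sphere whenever $g\not\equiv1,9\pmod{12}$. It is $2g+4$ for even $g\ge4$, $(8g+5)/3$ for $g\equiv5\pmod6$, and $3g+3$ for $g\equiv3,7\pmod{12}$. In the two remaining classes it lies between $3g+3$ and $4g$. The examples of odd genus come from branched double covers of rational surfaces, and the lower bounds come from the fixed surface of the hyperelliptic involution.
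\end{abstract}

\maketitle

\section*{Introduction}
How few singular fibers can a nontrivial genus-$g$ Lefschetz fibration over $S^2$ have? Equivalently, how short can a positive factorization of the identity in the mapping class group be? The question has been studied since the 1990s; see \cite{gs}, \cite{ko}. The standard small examples are the generalizations of Matsumoto's relation due to Cadavid \cite{cadavid} and Korkmaz \cite{korkmaz}. They have length $2g+4$ for even $g$ and $2g+10$ for odd $g$. Stipsicz \cite{stipsicz} showed that for large $g$ these lengths are optimal among total spaces with $b^+=1$.

Let $M_g$ be the minimum over hyperelliptic fibrations. The Cadavid--Korkmaz relation is hyperelliptic for even $g$, but not for odd $g\ge3$. It is known that $M_2=7$ \cite{xiao}, \cite{ozbagci} and $M_3=12$; see \cite{bk}, \cite{altunoz}. Altun\"oz \cite{altunoz} found $M_4$ and $M_6$, and gave bounds for the other $g\le10$. Assuming that the total space is a complex surface, she also proved that the minimum is $2g+4$ for even $g\ge4$ and at least $2g+6$ for odd $g\ge7$. To our knowledge, $M_g$ was not known for any $g\ge7$.

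Short relations in genus 2 and 3 can be found by \textit{reverse engineering}: one starts from a long relation and replaces chain subwords by separating twists. Baykur--Korkmaz \cite{bk} reached length 7 in genus 2 with three such substitutions. Recently Huang \cite{huang} reached length 12 in genus 3 with four. He then identified his total space by using fixed points of the hyperelliptic involution to produce spheres in it, following Baykur \cite{baykur}.

Both of these steps have parallels in our arguments. Branched double covers with three or four reducible fibers give short relations in every odd genus. Counting the spheres in the fixed set of the involution shows that most of them cannot be improved. With no assumption on the total space, we prove that
\[
M_g=\begin{cases}
2g+4 & \text{if $g\ge4$ is even},\\
(8g+5)/3 & \text{if } g\equiv5\pmod 6,\\
3g+3 & \text{if } g\equiv3,7\pmod{12}.
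\end{cases}
\]
This settles the problem in every even genus and in two thirds of the odd genera. For $g\equiv1,9\pmod{12}$ we do not find the exact value, and prove only that $3g+3\le M_g\le4g$.

\section*{AI Statement}
This paper, including its proofs, was produced by an AI system. No computer calculations are used.

\section{Hyperelliptic Lefschetz fibrations}
Throughout, $f:X\to S^2$ is a Lefschetz fibration on a closed oriented 4-manifold, with connected regular fiber $F$ of genus $g\ge2$. We assume that $f$ has at least one critical point, that each fiber contains at most one, and that no vanishing cycle bounds a disk. We also assume that $f$ is \textit{hyperelliptic}, meaning that its monodromy centralizes the class of a hyperelliptic involution.

The fibration has \textit{type} $(n,s)$ if it has $n$ nonseparating and $s$ separating vanishing cycles. We put $\ell=n+s$, so that $e(X)=4-4g+\ell$. The $i$th reducible fiber is $A_i\cup A_i'$, where $A_i$ and $A_i'$ have square $-1$ and genera $j_i\ge1$ and $g-j_i\ge1$. Set
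\[
\lambda=\frac{\sigma(X)+\ell}{4},\qquad r=2g-b_1(X).
\]
Since $X$ is almost complex, $\lambda$ is an integer. Endo's signature formula takes the following form.

\begin{prop}
(\cite{endo}) We have
\begin{equation}\label{eq:endo}
(8g+4)\lambda=gn+\sum_{i=1}^s4j_i(g-j_i).
\end{equation}
In particular $(8g+4)\lambda\ge gn+4(g-1)s$, and $4$ divides $n$ when $g$ is odd.
\end{prop}

\begin{prop}\label{prop:involution}
(\cite{st}, \cite{fuller}) There is a smooth involution $\iota$ of $X$ with $f\circ\iota=f$ that restricts to a hyperelliptic involution on each regular fiber. Each critical point has oriented complex coordinates in which $f=u^2+v^2$, and in which $\iota(u,v)=(u,-v)$ if the vanishing cycle is nonseparating and $\iota(u,v)=(-u,-v)$ if it is separating.
\end{prop}

Thus the fixed set of $\iota$ consists of the $s$ separating nodes and a closed surface $W$, which we call the \textit{Weierstrass surface}. The map $W\to S^2$ is a branched cover of degree $2g+2$, with one simple ramification point at each nonseparating node and no others. We use it to orient $W$. Then
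\begin{equation}\label{eq:rh}
n=4g+4-e(W),\qquad W\cdot A_i=2j_i+1,\qquad W\cdot A_i'=2(g-j_i)+1.
\end{equation}

\begin{lem}
$X$ has an $\iota$-invariant symplectic form for which $W$ and all components of fibers are symplectic.
\end{lem}
\begin{proof}
Gompf's construction (\cite{gs}, proof of Theorem 10.2.18) gives a closed 2-form $\eta$ that is positive on the fibers and K\"ahler near the critical points, in the charts above. Averaging over $\iota$ preserves these properties. If $\omega_0$ is an area form on $S^2$, then $\epsilon\eta+f^*\omega_0$ is symplectic for small $\epsilon>0$. Near the critical points it is positive on $W$ because $W$ is a complex curve there. On the rest of $W$ the form $f^*\omega_0$ is positive, so it suffices to take $\epsilon$ small.
\end{proof}

We fix such a form and write $K$ for its canonical class. Homology and cohomology are identified by Poincar\'e duality. We call $X$ \textit{ruled} if it is obtained by finitely many symplectic blowups (possibly none) from $\CP$ or from an $S^2$-bundle with symplectic fibers.

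\begin{thm}\label{thm:mcduff}
(\cite{mcduff}; see also \cite{wendl})
\begin{enumerate}
\item A closed connected symplectic 4-manifold containing an embedded symplectic sphere of nonnegative square is ruled.
\item In a blowup of an $S^2$-bundle with symplectic fibers, for every compatible almost complex structure $J$, every point lies on a union of (possibly multiply covered) $J$-holomorphic spheres representing the fiber class.
\end{enumerate}
\end{thm}

\section{The Weierstrass surface}
Let $V\subset H_2(X;\Q)$ be the subspace fixed by $\iota$. The intersection form is nondegenerate on $V$. This subspace contains $F$, $K$, the $A_i$, and the classes of the components of $W$.

\begin{lem}\label{lem:lattice}
The form on $V$ has signature $(1,s+1)$. Moreover,
\begin{equation}\label{eq:gsig}
\sigma(X)=-2s-W^2
\end{equation}
and
\begin{equation}\label{eq:bminus}
n\ge2\lambda+r.
\end{equation}
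\end{lem}
\begin{proof}
The quotient of a fiber by $\iota$ is a sphere, except that each reducible fiber gives a wedge of two spheres. Hence $e(X/\iota)=4+s$. Since $H_1(F)$ surjects onto $H_1(X)$, the involution acts by $-1$ on $H_1(X;\Q)$, and by duality on $H_3(X;\Q)$. Therefore $\dim V=b_2(X/\iota)=s+2$.

The $A_i$ are pairwise orthogonal of square $-1$. Their orthogonal complement in $V$ is a nondegenerate plane containing the nonzero null vector $F$, so it is hyperbolic. This gives the signature of $V$.

The $G$-signature theorem (\cite{as}, Section 6) says that $\sigma(V)-\sigma(V^\perp)=W^2$. Since $\sigma(V)=-s$, this is (\ref{eq:gsig}). Finally, $b_2(X)=\ell+2-2r$ and $\sigma(X)=4\lambda-\ell$, so
\[
s+1\le b^-(X)=\ell+1-r-2\lambda,
\]
which is (\ref{eq:bminus}).
\end{proof}

Inequalities like (\ref{eq:bminus}) are standard; compare \cite{ozbagci}. To make it effective we bound $r$ in terms of the number $c$ of components of $W$.

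\begin{lem}\label{lem:betti}
We have $r\ge2g+1-c$. If some component of $W$ has odd degree over $S^2$, then $r\ge2g+2-c$.
\end{lem}
\begin{proof}
Let $P=W\cap F$. The group $H_1(F;\Z/2)$ is the space of even subsets of $P$ modulo $P$ itself. Here the preimage of an arc in $F/\iota$ joining two branch points corresponds to its pair of endpoints. A nonseparating vanishing cycle thus corresponds to the two points of $P$ that are exchanged by the monodromy of $W\to S^2$ around its critical value.

These transpositions generate the monodromy group of $W\to S^2$, which has $c$ orbits. So the pairs span the space of subsets that meet every orbit in an even number of points. This space has dimension $2g+2-c$, and it contains $P$ only if every orbit has even size. The lemma follows, because $H_1(X;\Z/2)$ is a quotient of $H_1(F;\Z/2)$ in which the vanishing cycles are zero.
\end{proof}

\section{Branched double covers}\label{sec:reverse}
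A chain substitution replaces a subword $(t_{c_1}\cdots t_{c_{2j}})^{4j+2}$ by a single separating twist. In \cite{bk} and \cite{huang} such subwords are assembled by Hurwitz moves. On the branch curve of a hyperelliptic fibration, the substitution creates a point where $2j+1$ smooth branches are tangent to one another \cite{st}. Blowing up twice at this point turns the fiber through it into a chain of spheres of squares $-1,-2,-1$. We will look for these chains directly. Xiao's genus-2 fibration \cite{xiao} was also originally obtained by algebraic geometry.

\begin{lem}\label{lem:cover}
Let $\phi:Y\to\PP$ be a ruling of a smooth projective surface whose singular fibers are $s$ chains $C_i+N_i+C_i'$ of squares $-1,-2,-1$. Let $B=B_0+N_1+\dots+N_s$ be a smooth divisor whose class is divisible by $2$. Suppose that $B_0$ contains no component of a fiber and has degree $2g+2\ge6$ over $\PP$, and that $B\cdot C_i\ge4$ and $B\cdot C_i'\ge4$ for all $i$. Then there is a genus-$g$ hyperelliptic Lefschetz fibration of type $(4g+4-e(B_0),s)$, provided this pair is not $(0,0)$.
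\end{lem}
\begin{proof}
Since $B_0$ misses the $N_i$, the map $\phi$ is a submersion along $B_0$. Near a critical point of $\phi|_{B_0}$ there are holomorphic coordinates $(t,w)$ with $\phi=t$ and $B_0=\{t=\psi(w)\}$. Add a small generic affine function to $\psi$, cut off away from the critical point. After this isotopy the critical points of $\phi|_{B_0}$ are simple and lie in distinct smooth fibers. By Riemann--Hurwitz there are $4g+4-e(B_0)$ of them.

Take the double cover of $Y$ branched along $B$. Each of these critical points gives a Lefschetz singularity with nonseparating vanishing cycle. The preimage of $N_i$ is a $(-1)$-curve, which meets the preimages of $C_i$ and $C_i'$ transversely once each. Contracting it leaves a reduced fiber with one node. The two components of this fiber have positive genus because $B\cdot C_i,B\cdot C_i'\ge4$. There are no other critical points, and the covering involution shows that the fibration is hyperelliptic.
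\end{proof}

All our rulings live on one rational surface. It is a relative of the surface used by Treibich--Verdier \cite{tv} to study hyperelliptic covers of an elliptic curve.

Let $\Delta$ be an elliptic curve, and let $x,z:\Delta\to\PP$ be maps of degree 2 whose divisor classes $D_x,D_z$ differ by a nontorsion element. Then $(x,z)$ embeds $\Delta$ in $\PP\times\PP$ as an anticanonical curve. At each of the four ramification points $p_i$ of $z$, the curve $\Delta$ is tangent to a fiber of the projection $z$. Blow up $p_i$, and then blow up the point of the proper transform of $\Delta$ above it. Call the resulting surface $Y$.

Let $H_x,H_z$ be the fiber classes of the two projections, and let $e_i,e_i'$ be the total transforms of the two exceptional curves over $p_i$. The singular fibers of $z:Y\to\PP$ are $L_i+2E_i+N_i$, where
\[
L_i=H_z-e_i-e_i',\qquad E_i=e_i',\qquad N_i=e_i-e_i'.
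\]
The eight $(-2)$-curves $L_i,N_i$ are pairwise disjoint.

\begin{lem}\label{lem:negative}
Every irreducible curve of negative square on $Y$ is a $(-1)$-curve or one of the $L_i,N_i$.
\end{lem}
\begin{proof}
The proper transform of $\Delta$ is irreducible, has square $0$, and represents $-K_Y$. By adjunction, a negative curve $C$ is therefore a $(-1)$-curve or a $(-2)$-curve disjoint from $\Delta$. Consider the second case, and put $a=C\cdot H_z$. Since $2p_i\sim D_z$, the restriction of $2C$ to $\Delta$ is a degree-zero combination of $D_x$ and $D_z$, namely $2a(D_x-D_z)$. It is trivial, so $a=0$ and $C$ lies in a fiber of $z$.
\end{proof}

Now choose an integer $d\ge3$ and integers $m_1,\dots,m_4$ with
\begin{equation}\label{eq:data}
0<m_i\le d,\qquad m_i\equiv d\pmod2,\qquad \sum m_i^2=4d.
\end{equation}
Put $m=\frac12\sum m_i$, $a_i=\frac12(d-m_i)$, $b=d+1-m$, and
\[
\Phi=dH_x+bH_z-\sum a_i(e_i+e_i').
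\]
We have $\sum a_i=2d-m$ and $\sum a_i^2=db$. It follows that
\[
\Phi^2=0,\quad K_Y\cdot\Phi=-2,\quad \Phi\cdot N_i=0,\quad \Phi\cdot L_i=m_i,\quad \Phi\cdot E_i=a_i.
\]
If $d$ is even, then $m\equiv\sum(m_i/2)^2=d\equiv0\pmod2$. Hence at least one of $d,b$ is odd.

\begin{lem}\label{lem:ruling}
$\Phi$ is the fiber class of a ruling of $Y$. This ruling has exactly four singular fibers, and they are chains $C_i+N_i+C_i'$ of squares $-1,-2,-1$.
\end{lem}
\begin{proof}
Since $(K_Y-\Phi)\cdot H_z<0$, Riemann--Roch gives $h^0(\Phi)\ge2$. Suppose $\Phi\cdot C<0$ for an irreducible curve $C$. Then $C^2<0$, and $C$ is a $(-1)$-curve by Lemma \ref{lem:negative}. The class $\Phi-2C$ is orthogonal to the primitive null class $K_Y$ and has square $-4\Phi\cdot C-4\ge0$. By the Hodge index theorem it is an integer multiple of $K_Y$. This forces $d$ and $b$ to be even, a contradiction.

So $\Phi$ is nef. Its moving part is then orthogonal to $\Phi$, and hence proportional to $\Phi$ by the index theorem. The moving part thus has square zero and defines a fibration. A general connected fiber has negative canonical degree, so this degree is $-2$, and the fiber is a rational curve of class $\Phi$.

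A singular fiber consists of $(-1)$-curves of total multiplicity 2 and some of the disjoint curves $N_i$. It therefore has one of the forms
\[
C+C',\qquad C+N_i+C',\qquad N_i+2C+N_j.
\]
The third would again make $d$ and $b$ even. So each $N_i$ lies in its own fiber of the second form. As $Y$ has Picard number $10=2+4\cdot2$, there are no other singular fibers.
\end{proof}

\begin{prop}\label{prop:family}
Suppose (\ref{eq:data}) holds, let $h\ge1$, and put $g=d(h-1)+m-1$. Let $s$ be the number of indices with $m_i<d$. Then there is a genus-$g$ hyperelliptic Lefschetz fibration of type $(4(g-h),s)$.
\end{prop}
\begin{proof}
If $m_i=d$, then $\Phi\cdot E_i=0$, so $E_i$ is an end of the chain through $N_i$. In this case undo the two blowups over $p_i$. Both $z$ and the ruling $\Phi$ descend, and the latter now has $s$ singular fibers.

Consider the four fibers of $z$ over the points $z(p_i)$, together with $2h-2$ other fibers. Let $B$ be the union of their components of odd multiplicity. It is smooth, and its class is divisible by $2$. It consists of the $s$ remaining curves $N_i$ and a union $B_0$ of $2h+2$ spheres, each of positive degree against $\Phi$. We have
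\[
B_0\cdot\Phi=2m+(2h-2)d=2g+2,\qquad 4g+4-e(B_0)=4(g-h).
\]

It remains to check that $B\cdot C\ge4$ for an end $C$ of a remaining chain. The number $B\cdot C$ is even, and $C$ meets $N_i$ transversely once. If $B\cdot C=2$, the preimage of $C$ in the double cover branched along $B$ is a rational curve. This double cover maps to the genus-$h$ double cover of the $z$-line branched at our $2h+2$ points. Since $h\ge1$, the curve $C$ must lie in a fiber of $z$, and so $C=E_i$. But $\Phi\cdot E_i=a_i>0$, a contradiction. Now apply Lemma \ref{lem:cover}.
\end{proof}

\begin{cor}\label{cor:examples}
There are genus-$g$ hyperelliptic Lefschetz fibrations with
\begin{enumerate}
\item $(8g+5)/3$ singular fibers, for $g\equiv2\pmod3$;
\item $3g+3$ singular fibers, for $g\equiv3\pmod4$;
\item $4g$ singular fibers, for every odd $g\ge3$.
\end{enumerate}
\end{cor}
\begin{proof}
Use the following data in Proposition \ref{prop:family}, with $h=1$ in the last row.
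\[
\begin{array}{c|c|c|c}
(m_1,m_2,m_3,m_4)&d&\text{genus}&\text{type}\\ \hline
(3,1,1,1)&3&3h-1&(8h-4,3)\\
(2,2,2,2)&4&4h-1&(12h-4,4)\\
(2,2,2,2g-4)&(g-2)^2+3&g&(4g-4,4)
\end{array}
\]
\end{proof}

\begin{rmk}
For $h=1$ the first two rows have types $(4,3)$ and $(8,4)$. These are the types of the reverse-engineered relations in \cite{bk} and \cite{huang}. Our genus-3 total space is ruled, so it differs from Huang's.
\end{rmk}

\section{Total spaces that are not ruled}
We turn to the lower bounds. By (\ref{eq:rh}), a fibration with few nonseparating vanishing cycles has many spheres in its Weierstrass surface. When $X$ is not ruled, the number of these spheres is limited by the number of reducible fibers.

\begin{prop}\label{prop:nonruled}
Suppose $g\ge3$ and $X$ is not ruled. Then $\ell\ge3g+1$. If $g$ is odd, then $\ell\ge3g+3$.
\end{prop}
\begin{proof}
Let $p$ be the number of spheres among the $c$ components of $W$. The classes of the components are nonzero and pairwise orthogonal in $V$. By Theorem \ref{thm:mcduff}(1) the spheres have negative square, so $p\le s+1$ by Lemma \ref{lem:lattice}. Since $e(W)\le2p$, equation (\ref{eq:rh}) gives
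\begin{equation}\label{eq:spheres}
4g+4-n\le2p\le2s+2.
\end{equation}

We claim that $n\ge2g$. Otherwise $n\le2g-2$, since $n$ is even by (\ref{eq:rh}). Then (\ref{eq:spheres}) gives $p\ge g+3$ and $s\ge g+2$. In particular, some component of $W$ has degree 1. Components of positive genus have degree at least 2, so $p+2(c-p)\le2g+2$. Lemma \ref{lem:betti} now gives
\[
r\ge2g+2-c\ge g+1-\frac p2\ge\frac{2g+1-s}{2}.
\]
Multiplying (\ref{eq:bminus}) by $4g+2$ and using (\ref{eq:endo}), we obtain
\[
(4g+2)n\ge gn+4(g-1)s+(2g+1)(2g+1-s).
\]
Therefore
\[
(3g+2)n\ge(2g-5)s+(2g+1)^2\ge6g^2+3g-9.
\]
The left side is at most $(3g+2)(2g-2)=6g^2-2g-4$. This is a contradiction, and the claim follows.

By (\ref{eq:spheres}) we have $n+2s\ge4g+2$, so
\[
\ell\ge2g+1+\frac n2\ge3g+1.
\]

Now let $g$ be odd. Then $4$ divides $n$, so $n\ge2g+2$ and $\ell\ge3g+2$. Suppose equality holds. Then $n=2g+2$, $s=g$ and $p=s+1$. The orthogonal complement of the spheres in $V$ is a positive line, which contains the class of at most one more component. So $c\le g+2$, and if $c=g+2$ then some component has degree 1. In either case $r\ge g$ by Lemma \ref{lem:betti}.

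Inequality (\ref{eq:bminus}) gives $2\lambda\le g+2$, and hence $2\lambda\le g+1$. By (\ref{eq:endo}),
\[
(4g+2)(g+1)\ge g(2g+2)+4g(g-1).
\]
This says $g^2-4g-1\le0$, so $g=3$. But then (\ref{eq:endo}) reads $28\lambda=48$, which is impossible.
\end{proof}

\begin{rmk}
The fibration of \cite{huang} has $g=3$ and $\ell=12$, and its total space is a blowup of a symplectic Calabi--Yau surface. So the bound is attained in genus 3.
\end{rmk}

\section{Ruled total spaces}
Suppose now that $X$ is ruled. It is not $\CP$, since $F$ is a nonzero null class. So $X$ is an $S^2$-bundle over a surface $\Sigma_h$ of genus $h$, blown up $k\ge0$ times. From $e(X)=4-4h+k$, $\sigma(X)=-k$ and $b^-(X)=k+1$ we get
\[
\ell=4(g-h)+k,\qquad\lambda=g-h,\qquad s\le k.
\]
Equation (\ref{eq:endo}) becomes
\begin{equation}\label{eq:endoruled}
4(g+1)(g-h)=g(k-s)+\sum_{i=1}^s4j_i(g-j_i),
\end{equation}
and its right side is at most $kg^2$.

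When $h\ge1$, let $\Gamma$ be the class of the sphere fiber, and put
\[
d=\Gamma\cdot F,\qquad\alpha_i=\Gamma\cdot A_i,\qquad t=g-1-d(h-1).
\]
The first two parts of the next lemma do not use the involution, and are in the spirit of \cite{stipsicz}. The last two are particular to hyperelliptic fibrations.

\begin{lem}\label{lem:ruled}
Suppose $h\ge1$.
\begin{enumerate}
\item We have $d\ge1$ and $1\le\alpha_i\le d-1$. If $s\ge1$ then $t\ge1$, and $t=1$ implies $j_i=\alpha_i(h-1)+1$ for all $i$.
\item There are integers $\mu_1,\dots,\mu_k$ with $2td=\sum\mu_i(d-\mu_i)$.
\item We have $k\le2s$, with equality only if $W$ is a rational multiple of $\Gamma$.
\item We have $\sum\alpha_i(d-\alpha_i)=d(d-1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $A$ be one of $F,A_i,A_i'$, and choose a compatible $J$ making $A$ holomorphic. Apply Theorem \ref{thm:mcduff}(2) at a point of $A$. None of the resulting spheres has image $A$, because $A$ has positive genus. Positivity of intersections gives $\Gamma\cdot A\ge1$.

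The projection $A\to\Sigma_h$ has degree $\Gamma\cdot A$. Kneser's inequality \cite{kneser} for maps between surfaces of positive genus gives
\[
j_i-1\ge\alpha_i(h-1),\qquad g-j_i-1\ge(d-\alpha_i)(h-1).
\]
Adding these yields $t\ge1$, and both are equalities if $t=1$.

(2) Take a basis $S,\Gamma,\epsilon_1,\dots,\epsilon_k$ of $H_2(X;\Q)$, where the $\epsilon_i$ are the exceptional classes, $S^2=S\cdot\epsilon_i=0$ and $S\cdot\Gamma=1$. In this basis $K=-2S+(2h-2)\Gamma+\sum\epsilon_i$. Write $F=dS+y\Gamma-\sum\mu_i\epsilon_i$, so that $\mu_i=F\cdot\epsilon_i\in\Z$. The equations $F^2=0$ and $K\cdot F=2g-2$ read
\[
2dy=\sum\mu_i^2,\qquad 2g-2=-2y+d(2h-2)+\sum\mu_i.
\]
Now eliminate $y$.

(3) The class $\Gamma$ is dual to a product of two classes in $H^1(X;\Q)$ pulled back from $\Sigma_h$. The involution acts by $-1$ on these classes, so they restrict to zero on $W$. Hence $\Gamma\in V$ and $\Gamma\cdot W=0$. Since $V$ has signature $(1,s+1)$ and $\Gamma^2=0$, we get $W^2\le0$, with equality only if $W$ is a multiple of $\Gamma$. By (\ref{eq:gsig}), $k=2s+W^2$.

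(4) Let $D=K-W\in V$. Adjunction and (\ref{eq:rh}) give $D\cdot F=-4$ and $D\cdot A_i=-2$. Next, $K^2=2e(X)+3\sigma(X)$ and $K\cdot W=-e(W)-W^2$. With (\ref{eq:rh}) and (\ref{eq:gsig}), this gives
\[
D^2=2\bigl(e(X)+e(W)\bigr)+3\bigl(\sigma(X)+W^2\bigr)=2(8+s)-6s=16-4s.
\]
Let $F^*\in V$ be the null class orthogonal to the $A_i$ with $F\cdot F^*=1$. The values of $D\cdot F$, $D\cdot A_i$ and $D^2$ determine $D$, and likewise for $\Gamma$:
\[
D=-4F^*-2F+2\sum A_i,\qquad
\Gamma=dF^*+\frac{\sum\alpha_i^2}{2d}F-\sum\alpha_iA_i.
\]
Since $K\cdot\Gamma=-2$ and $W\cdot\Gamma=0$, we conclude that
\[
-2=D\cdot\Gamma=-\frac2d\sum\alpha_i^2-2d+2\sum\alpha_i.
\]
This is the required identity.
\end{proof}

\begin{prop}\label{prop:ruled}
Suppose $g\ge3$ and $X$ is ruled. Then one of the following holds.
\begin{enumerate}
\item $\ell\ge3g+2$, and $\ell\ge3g+3$ if $g$ is odd.
\item $g=2h$, $k=4$ and $s=2$.
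\item $g=3h-1$, $k=3$ and $s=3$.
\end{enumerate}
\end{prop}
\begin{proof}
First suppose $4h\le g+2$. The left side of (\ref{eq:endoruled}) is then at least $(g+1)(3g-2)>3g^2$, so $k\ge4$. Thus $\ell\ge4g-4h+4\ge3g+2$. If $g$ is odd, then $4h\le g+1$ and $\ell\ge3g+3$.

Now suppose $4h\ge g+3$. Then $h\ge2$, so Lemma \ref{lem:ruled} applies, and we refer to its parts by number. If $s=0$, then $k=0$ by part (3) and $g=h$ by (\ref{eq:endoruled}), so that $\ell=0$. Hence $s\ge1$, and part (1) gives $d\ge2$ and $t\ge1$. As
\[
g-1>d(h-1)\ge\frac{d(g-1)}4,
\]
we have $d=2$ or $d=3$.

If $d=2$, then $s=2$ by part (4). Parts (2) and (3) give $4t\le k\le4$. So $t=1$, $k=4$ and $g=2h$.

If $d=3$, then each $\alpha_i$ is 1 or 2, and $s=3$ by part (4). The numbers $W\cdot A_1$ and $W\cdot A_1'$ are both odd, whereas one of $\Gamma\cdot A_1$ and $\Gamma\cdot A_1'$ is twice the other. So $W$ is not a multiple of $\Gamma$, and parts (2) and (3) give $3t\le k\le5$. Thus $t=1$ and $g=3h-1$. By part (1), the components of each reducible fiber have genera $h$ and $2h-1$. Equation (\ref{eq:endoruled}) becomes
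\[
12h(2h-1)=g(k-3)+12h(2h-1),
\]
so $k=3$.
\end{proof}

\section{The minimal number of singular fibers}
Propositions \ref{prop:nonruled} and \ref{prop:ruled} together show that short hyperelliptic relations come in only two types.

\begin{thm}\label{thm:gap}
Let $f:X\to S^2$ be a hyperelliptic Lefschetz fibration of genus $g\ge3$ with $\ell$ singular fibers. Suppose that $\ell\le3g$, or that $g$ is odd and $\ell\le3g+2$. Then one of the following holds.
\begin{enumerate}
\item $g=2h$, $\ell=2g+4$, $s=2$, and $X$ is diffeomorphic to $(\Sigma_h\times S^2)\#4\overline{\CP}$.
\item $g=3h-1$, $\ell=(8g+5)/3$, $s=3$, and $X$ is diffeomorphic to $(\Sigma_h\times S^2)\#3\overline{\CP}$.
\end{enumerate}
\end{thm}

Comparing this with the examples gives the result stated in the introduction.

\begin{thm}
Let $g\ge3$.
\begin{enumerate}
\item If $g$ is even, then $M_g=2g+4$.
\item If $g\equiv5\pmod6$, then $M_g=(8g+5)/3$.
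\item If $g\equiv3,7\pmod{12}$, then $M_g=3g+3$.
\item If $g\equiv1,9\pmod{12}$, then $3g+3\le M_g\le4g$.
\end{enumerate}
\end{thm}
\begin{proof}
For even $g\ge4$, both $3g+1$ and $(8g+5)/3$ exceed $2g+4$. So $M_g\ge2g+4$ by Theorem \ref{thm:gap}. The Cadavid--Korkmaz fibration of even genus is hyperelliptic and has $2g+4$ singular fibers (\cite{cadavid}, \cite{korkmaz}; see \cite{altunoz}). This proves (1).

For odd $g$, the first case of Theorem \ref{thm:gap} cannot occur, and the second requires $g\equiv5\pmod6$. Hence $M_g\ge(8g+5)/3$ if $g\equiv5\pmod6$, and $M_g\ge3g+3$ otherwise. The upper bounds in (2), (3) and (4) are the three parts of Corollary \ref{cor:examples}.
\end{proof}

\begin{rmk}
In particular $M_5=15$ and $M_{11}=31$. The Cadavid--Korkmaz relations in these genera have lengths 20 and 32. So $2g+10$ is not the minimal number of singular fibers for $g=5$ or $g=11$ in the unrestricted problem, even among total spaces with $b^+=1$.
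\end{rmk}

\end{document}
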